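\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\half}{\Z_{\geq 0}+\frac12}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf False theta functions, Cauchy's integral\\ and the Verlinde formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Creutzig and Milas on regularized characters of the singlet vertex algebra $\mathcal W(2,2p-1)$. The modular $S$-transformation, including its theta correction term, is Cauchy's integral formula on a circle, with a single simple pole. The Verlinde-type formula is the same $S$-transformation evaluated at $-1/\tau$. Along the way we correct a constant in the theta term.
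\end{abstract}

\section{Introduction: partial theta functions and singlet characters}

The subject of this note is the behavior under $\tau\mapsto-1/\tau$ of the {\em regularized partial theta function}
\begin{equation}\label{ptf}
P_\epsilon(u,\tau)=\sum_{k\in\half}z^k e^{2\pi\epsilon k}q^{k^2/2},\qquad u,\epsilon\in\C,\quad \mathrm{Im}(\tau)>0,
\end{equation}
and of {\em false theta functions}, which are differences of two such series. Throughout, $q^c=e^{2\pi i\tau c}$ and $z^c=e^{2\pi iuc}$ for $c\in\C$. Since the sum covers only half of a lattice, $P_\epsilon$ is not modular. Creutzig and Milas \cite{CM1} found that it transforms into an integral, plus a theta function which is present on one side of the imaginary $\epsilon$-axis only. To record the side we put
\[
\sigma(\epsilon)=\tfrac12\bigl(\mathrm{sgn}(\re(\epsilon))+1\bigr)\in\{0,1\},\qquad \epsilon\in\C\setminus i\R.
\]

Their motivation was the singlet vertex algebra $\mathcal W(2,2p-1)$, where $p\geq2$ is an integer. Let
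\[
\alpha_+=\sqrt{2p},\qquad \alpha_-=-\sqrt{2/p},\qquad \alpha_0=\alpha_++\alpha_-,\qquad
\alpha_{r,s}=-\tfrac12(r\alpha_++s\alpha_--\alpha_0),
\]
and let $\eta$ be Dedekind's eta function. Two families of modules occur. All we need from them is the definition of their regularized characters.
\begin{itemize}
\item[(1)] The Fock (or typical) modules $F_\lambda$, $\lambda\in\C$, have
\[
\ch[F^\epsilon_\lambda](\tau)=e^{2\pi\epsilon(\lambda-\alpha_0/2)}\,\frac{q^{(\lambda-\alpha_0/2)^2/2}}{\eta(\tau)}.
\]
\item[(2)] The atypical modules $M_{r,s}$, $r\in\Z$, $1\leq s\leq p$, among them the vacuum $M_{1,1}$, have
\[
\ch[M^\epsilon_{r,s}](\tau)=\sum_{n=0}^\infty\Bigl(\ch[F^\epsilon_{\alpha_{r-2n-1,p-s}}](\tau)-\ch[F^\epsilon_{\alpha_{r-2n-2,s}}](\tau)\Bigr).
\]
\end{itemize}
The first main result of \cite{CM1} is the following.

\begin{theorem}\label{thm:S}
For all $\epsilon\in\C\setminus i\R$, $r\in\Z$ and $1\leq s\leq p$,
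\[
\ch[M^\epsilon_{r,s}]\Bigl(-\frac1\tau\Bigr)=\int_\R S^\epsilon_{(r,s),\mu+\alpha_0/2}\,\ch[F^\epsilon_{\mu+\alpha_0/2}](\tau)\,d\mu+X^\epsilon_{r,s}(\tau),
\]
where
\begin{align*}
S^\epsilon_{(r,s),\mu+\alpha_0/2}&=-e^{-2\pi\epsilon((r-1)\alpha_+/2+\mu)}e^{\pi i(r-1)\alpha_+\mu}\,
\frac{\sin(\pi s\alpha_-(\mu+i\epsilon))}{\sin(\pi\alpha_+(\mu+i\epsilon))},\\
X^\epsilon_{r,s}(\tau)&=\frac{\sigma(\epsilon)}{\alpha_+\eta(\tau)}\sum_{n\in\Z}(-1)^{rn}e^{\pi i\frac spn}
q^{\frac12(\frac{n^2}{\alpha_+^2}-\epsilon^2)}\bigl(q^{-i\epsilon\frac n{\alpha_+}}-q^{i\epsilon\frac n{\alpha_+}}\bigr).
\end{align*}
\end{theorem}

This differs from the statement printed in \cite{CM1} in one place: there the factor $1/\alpha_+$ in front of the last sum is $1/2$. The two agree for $p=2$, and for $p\geq3$ the change is necessary (Remark \ref{rem:constant}).

For $\re(\epsilon)<0$ the theta term is absent. Inserting the $S$-kernels into Verlinde's expression \cite{Ve} for the fusion rules then gives a product of characters, the double integral \eqref{product} below. The second main result of \cite{CM1} evaluates it.

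\begin{theorem}[Verlinde-type formula]\label{thm:V}
The product \eqref{product} makes the span $\mathcal V_{ch}$ of the regularized characters a commutative associative algebra, in which
\begin{align*}
\ch[F^\epsilon_\lambda]\times\ch[F^\epsilon_\mu]&=\sum_{\ell=0}^{p-1}\ch[F^\epsilon_{\lambda+\mu+\ell\alpha_-}],\\
\ch[M^\epsilon_{r,s}]\times\ch[F^\epsilon_\mu]&=\sum_{\substack{\ell=-s+2\\ \ell+s\ \mathrm{even}}}^{s}\ch[F^\epsilon_{\mu+\alpha_{r,\ell}}],\\
\ch[M^\epsilon_{r,s}]\times\ch[M^\epsilon_{r',s'}]&=\sum_{\substack{\ell=|s-s'|+1\\ \ell+s+s'\ \mathrm{odd}}}^{\min\{s+s'-1,p\}}\ch[M^\epsilon_{r+r'-1,\ell}]\\
&\hspace{-15mm}+\sum_{\substack{\ell=p+1\\ \ell+s+s'\ \mathrm{odd}}}^{s+s'-1}\Bigl(\ch[M^\epsilon_{r+r'-2,\ell-p}]+\ch[M^\epsilon_{r+r'-1,2p-\ell}]+\ch[M^\epsilon_{r+r',\ell-p}]\Bigr).
\end{align*}
\end{theorem}

Let us recall the earlier proofs. In \cite{CM1} the theta term is identified through its elliptic properties, and its coefficient is found from a heat equation, a contour shift and Jacobi's inversion formula. The shortest arguments known to us came later, in \cite[Section 2]{CM2} and \cite[Section 8]{BMM}. Both first settle one half-plane by summing Gauss integrals, and both need a second stage for the other half-plane. In \cite{CM2} one translates $u$ and $\epsilon$ and moves an unbounded contour across infinitely many poles. In \cite{BMM} one completes the series to a theta function, applies the first stage to the complementary half, and quotes the modularity of the theta function. Other approaches to modularity use completions \cite{BN} or resurgence \cite{HLSS}.

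Our proof has a single stage. A periodized Gaussian is a holomorphic function on $\C\setminus\{0\}$, and the transformed partial theta function is the sum of its Laurent coefficients of non-negative index. Cauchy's formula for this sum is the theorem, with $\sigma(\epsilon)$ the winding number of a circle around one pole. No unbounded contour is moved and no transformation law of a Jacobi theta function is assumed. The two ingredients are classical: periodization is the standard route to Poisson summation, and the Cauchy integral is the one in the textbook proof of Laurent's theorem \cite{Ah}. The geometric series inside it is the counterpart of the one summed in \cite{CM2}.

Theorem \ref{thm:V} is obtained in \cite{CM1} by computing three families of fusion coefficients as sums of delta functions, one of them infinite, which are justified by Fourier inversion and then resummed. Related computations with distributions appear in \cite{CR,RW}, and a categorical explanation in \cite{C}. We observe instead that the inner Verlinde integral is a typical character at $-1/\tau$, so that the outer one has already been evaluated in Theorem \ref{thm:S}. Fusion coefficients and distributions never appear. What is left is to multiply ratios of $S$-kernels, an idea which goes back to \cite{Ve}. The three elementary identities needed for this were used in \cite[Section 4.3]{CM1}, after the Verlinde formula had been proved, to compare it with quantum dimensions.

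Besides basic complex analysis we use only Gauss' integral and, to handle the denominator of the characters, the transformation of $\eta$:
\begin{equation}\label{gauss}
\int_\R q^{x^2/2}e^{-2\pi i\lambda x}\,dx=\frac{e^{-\pi i\lambda^2/\tau}}{\sqrt{-i\tau}}\quad(\lambda\in\C),
\qquad\qquad \eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau).
\end{equation}

\section{Modularity of partial theta functions from Cauchy's integral}

Everything rests on the following one-sided summation formula.

\begin{proposition}\label{prop:key}
Let $a>0$ and $\epsilon\in\C\setminus i\R$, and let $g(x)$ be a finite linear combination of functions $q^{x^2/2}e^{cx}$, $c\in\C$. Then
\begin{equation}\label{key}
\sum_{k\in\half}\int_\R g(x)e^{-2\pi iak(x+i\epsilon)}dx
=\int_\R\frac{g(x)\,dx}{2i\sin(\pi a(x+i\epsilon))}
+\frac{\sigma(\epsilon)}a\sum_{n\in\Z}(-1)^ng\Bigl(\frac na-i\epsilon\Bigr).
\end{equation}
\end{proposition}

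\begin{proof}
The entire function $h(x)=g(x)e^{-\pi ia(x+i\epsilon)}$ has Gaussian decay in every horizontal strip. So its periodization converges locally uniformly to an entire function of period $1/a$, and
\[
f(\zeta)=\frac1a\sum_{n\in\Z}h\Bigl(x+\frac na\Bigr),\qquad \zeta=e^{2\pi ia(x+i\epsilon)},
\]
defines a holomorphic function $f(\zeta)=\sum_{m\in\Z}c_m\zeta^m$ on $\C\setminus\{0\}$. As $x$ runs through $[0,1/a]$, the point $\zeta$ runs once counterclockwise through the circle $C$ given by $|\zeta|=e^{-2\pi a\re(\epsilon)}$. This circle encloses $1$ exactly when $\sigma(\epsilon)=0$. Summing $c_m=\frac1{2\pi i}\oint_{|\zeta|=2}f(\zeta)\zeta^{-m-1}d\zeta$ over $m\geq0$ and applying Cauchy's formula, we get
\begin{equation}\label{cauchy}
\sum_{m\geq0}c_m=\frac1{2\pi i}\oint_{|\zeta|=2}\frac{f(\zeta)}{\zeta-1}\,d\zeta
=\frac1{2\pi i}\oint_C\frac{f(\zeta)}{\zeta-1}\,d\zeta+\sigma(\epsilon)f(1).
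\end{equation}
This is \eqref{key}, term by term. Indeed, $d\zeta/\zeta=2\pi ia\,dx$, so for $\phi$ continuous on $C$
\[
\frac1{2\pi i}\oint_Cf(\zeta)\phi(\zeta)\frac{d\zeta}\zeta
=\sum_{n\in\Z}\int_0^{1/a}h\Bigl(x+\frac na\Bigr)\phi(\zeta)\,dx
=\int_\R h(x)\,\phi\bigl(e^{2\pi ia(x+i\epsilon)}\bigr)\,dx.
\]
The choice $\phi=\zeta^{-m}$ shows that $c_m$ is the term $k=m+\frac12$ on the left of \eqref{key}. The choice $\phi=\zeta/(\zeta-1)$ gives the integral on the right. Setting $x=-i\epsilon$ gives $f(1)=\frac1a\sum_n(-1)^ng(\frac na-i\epsilon)$.
\end{proof}

The simplest choice of $g$ yields the transformation law of \eqref{ptf}, which is \cite[Theorem 4]{CM1}. It is not needed in the later sections.

\begin{theorem}\label{thm:P}
For $\epsilon\in\C\setminus i\R$ we have $P_\epsilon(u,\tau+1)=e^{\pi i/4}P_\epsilon(u,\tau)$ and
\[
P_\epsilon\Bigl(\frac u\tau,-\frac1\tau\Bigr)=e^{\pi iu^2/\tau}\sqrt{-i\tau}\,
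\Bigl(\int_\R\frac{q^{x^2/2}z^x\,dx}{2i\sin(\pi(x+i\epsilon))}+\sigma(\epsilon)\,\vartheta_{4,\epsilon}(u,\tau)\Bigr),
\]
where $\vartheta_{4,\epsilon}(u,\tau)=\sum_{n\in\Z}(-1)^nz^{n-i\epsilon}q^{(n-i\epsilon)^2/2}$.
\end{theorem}

\begin{proof}
The first formula holds because $k^2/2\in\frac18+\Z$. For the second, take $a=1$ and $g(x)=q^{x^2/2}z^x$ in \eqref{key}, and evaluate the left side by \eqref{gauss} with $\lambda=k-u$.
\end{proof}

\begin{remark}
If we add the formulas for $(\epsilon,u)$ and $(-\epsilon,-u)$, the integrals cancel and Jacobi's inversion formula remains. So that formula is a consequence of our argument, and it confirms the coefficient of $\vartheta_{4,\epsilon}$. The statement in \cite{CM1} has half of this coefficient. Ours agrees with the value derived in the proof given there, and with \cite[Theorem 7]{CM2}.
\end{remark}

\section{Characters of the singlet vertex algebra $\mathcal W(2,2p-1)$}

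\subsection{Regularized characters and their kernels}

Write $\chi_\lambda=\ch[F^\epsilon_{\lambda+\alpha_0/2}]$, so that $\chi_\lambda(\tau)=e^{2\pi\epsilon\lambda}q^{\lambda^2/2}/\eta(\tau)$. By \eqref{gauss},
\begin{equation}\label{typical}
\chi_\lambda(-1/\tau)=\frac1{\eta(\tau)}\int_\R e^{-2\pi i\lambda(\mu+i\epsilon)}q^{\mu^2/2}\,d\mu,\qquad\lambda\in\C.
\end{equation}
Put $\beta^\pm=\frac12((r-1)\alpha_+\pm s\alpha_-)$. Since $p\alpha_-=-\alpha_+$, the definition of the atypical characters reads, with $k=n+\frac12$,
\begin{equation}\label{atypical}
\ch[M^\epsilon_{r,s}]=\sum_{k\in\half}\bigl(\chi_{k\alpha_+-\beta^-}-\chi_{k\alpha_+-\beta^+}\bigr).
\end{equation}
To each module $V$ in the two families we attach a function $K[V]$ of $x\in\C\setminus\R$:
\begin{equation}\label{kernels}
\begin{split}
K[F_\lambda](x)&=e^{-2\pi i(\lambda-\alpha_0/2)x},\\
K[M_{r,s}](x)&=\frac{e^{2\pi i\beta^-x}-e^{2\pi i\beta^+x}}{2i\sin(\pi\alpha_+x)}
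=-e^{\pi i(r-1)\alpha_+x}\,\frac{\sin(\pi s\alpha_-x)}{\sin(\pi\alpha_+x)}.
\end{split}
\end{equation}
The $S$-kernels of \cite{CM1}, typical and atypical, are
\[
S^\epsilon_V(\mu)=e^{-2\pi\epsilon\mu}K[V](\mu+i\epsilon).
\]
In particular $S^\epsilon_{M_{r,s}}(\mu)$ is the kernel $S^\epsilon_{(r,s),\mu+\alpha_0/2}$ of Theorem \ref{thm:S}.

\subsection{The modular $S$-transformation}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Apply Proposition \ref{prop:key} with $a=\alpha_+$ and
\[
g(\mu)=\frac{q^{\mu^2/2}}{\eta(\tau)}\Bigl(e^{2\pi i\beta^-(\mu+i\epsilon)}-e^{2\pi i\beta^+(\mu+i\epsilon)}\Bigr).
\]
By \eqref{typical} and \eqref{atypical}, the left side of \eqref{key} is $\ch[M^\epsilon_{r,s}](-1/\tau)$. By \eqref{kernels}, the integrand on the right is $S^\epsilon_{M_{r,s}}(\mu)\chi_\mu(\tau)$. As $2\beta^\pm/\alpha_+=r-1\mp s/p$, the last term is
\[
\frac{\sigma(\epsilon)}{\alpha_+\eta(\tau)}\sum_{n\in\Z}(-1)^{rn}\bigl(e^{\pi i\frac spn}-e^{-\pi i\frac spn}\bigr)q^{\frac12(\frac n{\alpha_+}-i\epsilon)^2}.
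\]
Replacing $n$ by $-n$ in the subtracted half turns this into $X^\epsilon_{r,s}(\tau)$.
\end{proof}

\begin{remark}\label{rem:constant}
Let $s<p$, $\tau=iy$ and $\epsilon=\alpha_+/(4y)$. As $y\to\infty$, the sum over $n$ in $X^\epsilon_{r,s}$ is dominated by the terms $n=\pm1$ and is asymptotic to $-4(-1)^r\sin(\pi s/p)e^{-\pi y/(2p)}$. The sum is therefore not identically zero, and for $p\geq3$ Theorem \ref{thm:S} would be false with $1/2$ in place of $1/\alpha_+$.
\end{remark}

\section{The Verlinde-type formula}

From now on $\re(\epsilon)<0$, and characters are regarded as functions of both $\epsilon$ and $\tau$. For $V$ and $W$ in the two families, the product of \cite[Section 4.1]{CM1} is the iterated integral\footnote{The regularized kernel is not symmetric. We order the indices of the conjugated kernel as in the definition \cite[(4.2)]{CM1} of the fusion coefficients and in the computations of that paper. They appear transposed in \cite[(4.5)]{CM1}.}
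\begin{equation}\label{product}
\ch[V^\epsilon]\times\ch[W^\epsilon]=\int_\R\frac{S^\epsilon_V(\rho)S^\epsilon_W(\rho)}{S^\epsilon_{M_{1,1}}(\rho)}
\Bigl(\int_\R\overline{S^{-\bar\epsilon}_{F_{\mu+\alpha_0/2}}(\rho)}\,\chi_\mu(\tau)\,d\mu\Bigr)d\rho.
\end{equation}

\subsection{The product as an $S$-transformation}

Let $\mathcal K$ be the span of the functions $K[V]$ on the half-plane $\mathrm{Im}(x)<0$. Define a linear map $\Phi$ on $\mathcal K$ by the absolutely convergent integral
\[
\Phi(K)=\int_\R e^{-2\pi\epsilon\rho}K(\rho+i\epsilon)\,\chi_\rho(-1/\tau)\,d\rho.
\]
With $-1/\tau$ in place of $\tau$, equation \eqref{typical} and Theorem \ref{thm:S} say that
\begin{equation}\label{Phi}
\Phi(K[V])=\ch[V^\epsilon].
\end{equation}
The conjugated kernel in \eqref{product} is $e^{2\pi\epsilon(\rho-\mu)}e^{2\pi i\rho\mu}$. So by \eqref{gauss} the inner integral equals
\[
\frac{e^{2\pi\epsilon\rho}}{\eta(\tau)}\int_\R q^{\mu^2/2}e^{2\pi i\rho\mu}\,d\mu=\chi_\rho(-1/\tau).
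\]
Put $K*K'=KK'/K[M_{1,1}]$, noting that $K[M_{1,1}]$ has no zeros in the half-plane. As soon as $K[V]*K[W]$ is known to lie in $\mathcal K$, the outer integral converges and
\begin{equation}\label{reduction}
\ch[V^\epsilon]\times\ch[W^\epsilon]=\Phi\bigl(K[V]*K[W]\bigr).
\end{equation}

\subsection{The algebra of characters}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Let $t=e^{-\pi i\alpha_-x}$ and, for $n\geq1$,
\[
[n]=\frac{t^n-t^{-n}}{t-t^{-1}}=t^{n-1}+t^{n-3}+\dots+t^{1-n}.
\]
Then $e^{\pi i\alpha_+x}=t^p$, $e^{\pi i\alpha_0x}=t^{p-1}$ and $e^{-2\pi i\alpha_{r,\ell}x}=t^{p(r-1)+1-\ell}$. By \eqref{kernels} we have $K[M_{r,s}]=t^{p(r-1)}[s]/[p]$, and hence $K*K'=[p]KK'$. Thus
\begin{align*}
K[F_\lambda]*K[F_\mu]&=t^{p-1}[p]\,K[F_{\lambda+\mu}]=\sum_{\ell=0}^{p-1}t^{2\ell}K[F_{\lambda+\mu}]=\sum_{\ell=0}^{p-1}K[F_{\lambda+\mu+\ell\alpha_-}],\\
K[M_{r,s}]*K[F_\mu]&=t^{p(r-1)}[s]\,K[F_\mu]=\sum_{\substack{\ell=-s+2\\ \ell+s\ \mathrm{even}}}^{s}K[F_{\mu+\alpha_{r,\ell}}],\\
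K[M_{r,s}]*K[M_{r',s'}]&=t^{p(r+r'-2)}\frac{[s][s']}{[p]}=\sum_{\substack{\ell=|s-s'|+1\\ \ell+s+s'\ \mathrm{odd}}}^{s+s'-1}t^{p(r+r'-2)}\frac{[\ell]}{[p]}.
\end{align*}
The last step is the Clebsch--Gordan rule: for $s\geq s'$ one has $(t^s-t^{-s})[s']=\sum_j(t^{s+j}-t^{-s-j})$, summed over $j=1-s',3-s',\dots,s'-1$. In the third line, a term with $\ell\leq p$ is $K[M_{r+r'-1,\ell}]$. For $p<\ell<2p$, the identity
\[
[\ell]=t^{-p}[\ell-p]+[2p-\ell]+t^p[\ell-p]
\]
shows that the term is $K[M_{r+r'-2,\ell-p}]+K[M_{r+r'-1,2p-\ell}]+K[M_{r+r',\ell-p}]$. So $\mathcal K$ is closed under $*$. Applying $\Phi$ and using \eqref{Phi} and \eqref{reduction} gives the three formulas of the theorem.

It remains to see that the product respects all linear relations among characters. We have
\begin{equation}\label{limit}
\lim_{y\to0^+}\eta(iy)\,\ch[V^\epsilon](iy)=K[V](i\epsilon).
\end{equation}
For Fock modules this is clear. For $M_{r,s}$ it follows from \eqref{atypical} by dominated convergence, since the powers of $q$ have modulus at most $1$ and $\sum_ke^{2\pi\epsilon\alpha_+k}$ converges absolutely to $1/(2i\sin(\pi\alpha_+i\epsilon))$. By \eqref{Phi} and \eqref{limit}, every $K\in\mathcal K$ can be recovered from $\Phi(K)$, so $\Phi:\mathcal K\to\mathcal V_{ch}$ is a linear bijection. It carries the commutative associative product $*$ to a bilinear product on $\mathcal V_{ch}$, which extends \eqref{product} by \eqref{reduction}.
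\end{proof}

\begin{remark}
By \eqref{limit}, the regularized quantum dimension $\lim_{y\to0^+}\ch[V^\epsilon](iy)/\ch[M^\epsilon_{1,1}](iy)$ is the value of $K[V]/K[M_{1,1}]$ at $i\epsilon$. Division by $K[M_{1,1}]$ turns $*$ into the pointwise product. So the isomorphism between $\mathcal V_{ch}$ and the algebra of quantum dimensions \cite[Section 4.3]{CM1} needs no further computation.
\end{remark}

\end{document}
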